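\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}
\usepackage[letterpaper,hmargin=1.0in,vmargin=1.0in]{geometry}
\parskip \smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\cL{\mathcal{L}}
\def\cK{\mathcal{K}}
\def\e{\varepsilon}

\begin{document}
\title{The maximum of the KPZ fixed point is never a shock}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35, 82B23 and 82C22}

\begin{abstract}
Let $h_t$ be the KPZ fixed point run from a fixed initial condition $h_0$, and call $(y,t)$ a shock if more than one geodesic of the directed landscape joins $h_0$ to $(y,t)$. We show that almost surely there is no time $t>0$ at which $h_t$ has a local maximum at a shock. Hence distinct function-to-line geodesics always have distinct endpoints, which proves a conjecture in \cite{Dau22}. We also prove a version for all initial conditions at once. The same method shows that two geodesics with a common interior point must share a segment.
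\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Kardar--Parisi--Zhang (KPZ) universality class \cite{KPZ} collects models of random growth and planar random geometry that are expected to share their large scale behaviour. Two limit objects describe this behaviour. The directed landscape of Dauvergne, Ortmann and Vir\'ag \cite{DOV} is a random continuous function $\cL$ on $\R^4_\uparrow=\{(x,s;y,t)\in\R^4:s<t\}$. Its restrictions to disjoint time intervals are independent, and
\begin{equation}\label{eq: composition}
\cL(x,s;y,t)=\max_{z\in\R}\big(\cL(x,s;z,r)+\cL(z,r;y,t)\big)\,,\qquad s<r<t\,.
\end{equation}
The KPZ fixed point of Matetski, Quastel and Remenik \cite{MQR} is the Markov process
\begin{equation}\label{eq: fixed point}
h_t(y)=\sup_{x\in\R}\big(h_0(x)+\cL(x,0;y,t)\big)\,,\qquad y\in\R,\ t>0\,.
\end{equation}
For us, an \emph{initial condition} is an upper semicontinuous function $h_0:\R\to\R\cup\{-\infty\}$, not identically $-\infty$, with $\limsup_{|x|\to\infty}h_0(x)/x^2\le0$.

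A continuous path $\gamma:[s,t]\to\R$ is a \emph{geodesic} if
\[
\sum_{i=1}^k\cL(\gamma(r_{i-1}),r_{i-1};\gamma(r_i),r_i)=\cL(\gamma(s),s;\gamma(t),t)
\]
for every partition $s=r_0<\dots<r_k=t$. A \emph{geodesic from $h_0$ to $(y,t)$} is a geodesic from $(x,0)$ to $(y,t)$, where $x$ attains the supremum in \eqref{eq: fixed point}. It is a \emph{function-to-line geodesic} if in addition $y$ maximises $h_t$. We call $(y,t)$ a \emph{shock} if there is more than one geodesic from $h_0$ to $(y,t)$. A fixed point of the plane is almost surely not a shock, but random curves of shocks do exist; see \cite{RV25,Bha24,RS26}.

Johansson \cite{Joh} conjectured that the parabolic Airy$_2$ process $\cL(0,0;\cdot,1)$ has a unique maximiser. This was proved in \cite{CH,MFQR,Pim}. Corwin, Hammond, Hegde and Matetski \cite{CHHM} began the study of the exceptional times at which $h_t$ has several maximisers. Dauvergne \cite{Dau22} then showed that the times with two, three and four maximisers have Hausdorff dimensions $2/3$, $1/3$ and $0$, and that there are never five.

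These results count the endpoints of function-to-line geodesics. They do not count the geodesics themselves, because at an exceptional time the maximum might lie on a shock. Dauvergne raised the question of describing the times with several function-to-line geodesics, and conjectured that almost surely, at all times, distinct function-to-line geodesics have distinct endpoints (see \cite{Dau22}, end of Section 1.1). For a classical Hopf--Lax solution the analogous statement is immediate, since a shock is a convex corner. The profile $h_t$ is locally Brownian, so that argument is not available.

We prove the conjecture in a stronger form. Say that $y$ is a \emph{peak} of a function $F:\R\to\R$ if
\begin{equation}\label{eq: peak}
\limsup_{x\to0}\frac{F(y+x)-F(y)}{\sqrt{|x|}}<\frac14\,.
\end{equation}
Every local maximum is a peak.

\begin{theorem}\label{thm: main}
Fix an initial condition $h_0$. Almost surely, for every $t>0$ and every peak $y$ of $h_t$, there is exactly one geodesic from $h_0$ to $(y,t)$. In particular, almost surely, for every $t>0$, distinct function-to-line geodesics have distinct endpoints.
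\end{theorem}

Together with \cite[Theorem 1.3]{Dau22}, this answers the question above.

\begin{corollary}\label{cor: dimensions}
Suppose that almost surely $h_t$ attains its maximum for all $t>0$. Then almost surely, for all $t>0$, the number of function-to-line geodesics equals the number of maximisers of $h_t$. In every interval $[a,b]$ with $0<a<b$, the times at which this number is two, three and four have Hausdorff dimensions $2/3$, $1/3$ and $0$ respectively. The number is never larger than four.
\end{corollary}

\begin{remark}
If $g$ is locally H\"older with an exponent larger than $1/2$, every maximiser of $h_t+g$ is a peak of $h_t$. So distinct geodesics from $h_0$ to the terminal profile $g$ have distinct endpoints, simultaneously for all $t$ and all such $g$, even those chosen after seeing $\cL$. The exponent $1/2$ cannot be lowered. If $(y,t)$ is a shock, then $g(z)=-h_t(z)-(z-y)^2$ is locally H\"older with every smaller exponent, and $y$ maximises $h_t+g$. We have not optimised the constant $1/4$ in \eqref{eq: peak}.
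\end{remark}

Theorem \ref{thm: main} follows from a statement about all geodesics at once. Say that two paths ending at $(y,t)$ \emph{merge} if they agree on $[r,t]$ for some $r<t$.

\begin{theorem}\label{thm: uniform}
Almost surely, the following holds. Let $\gamma_1,\gamma_2$ be geodesics from arbitrary points $p_1,p_2$ to a common point $(y,t)$. If $y$ is a peak of both $\cL(p_1;\cdot,t)$ and $\cL(p_2;\cdot,t)$, then $\gamma_1$ and $\gamma_2$ merge.
\end{theorem}

The method also restricts the ways in which two geodesics can meet.

\begin{theorem}\label{thm: crossing}
Almost surely, the following holds. Let $(y,t)$ be an interior point of a geodesic $\gamma$. Let $\pi$ be a geodesic ending at $(y,t)$, and let $\pi'$ be a geodesic starting there. Then for some $\delta>0$, either $\pi=\gamma$ on $[t-\delta,t]$ or $\pi'=\gamma$ on $[t,t+\delta]$. In particular, two geodesics with a common interior point share a segment of positive length containing it.
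\end{theorem}

Each alternative can fail by itself: Bhatia \cite{Bha22} showed that the points of a geodesic at which a second, disjoint geodesic starts have dimension $1/3$. The closest earlier work is Dauvergne's classification of geodesic networks \cite{Dau23}. It shows that the interior vertices of a network have degree three, and that three disjoint geodesics never start at an interior point of a geodesic. We have not found the general statement of Theorem \ref{thm: crossing} in the literature.

Our main tool is the tilting argument of Tassopoulos and Sarkar \cite[Section 3]{TS26}. They add tall tent functions to locally Brownian boundary data. This forces the endpoints of a geodesic into a chosen box, while by the Cameron--Martin theorem null events remain null. We add tents to the two Brownian motions that generate a jointly stationary pair of KPZ fixed points. With suitable heights, the two solutions are steered along any two prescribed geodesics. Countably many tilts suffice, so an almost sure property of the stationary pair passes to all pairs of geodesics, including exceptional ones. For the stationary pair we use a union bound. There are about $\e^{-5}$ boxes of size $\e^2\times\e^3$, and in each box the unwanted event confines Brownian motions to cones whose survival exponents add up to $6$.

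Several other ideas are borrowed. The link between disjoint geodesics and the variation of a difference of two profiles is due to \cite{BaGH21,BaGH22}; see also \cite{GZ}. Bounds on exceptional geodesics through non-intersecting Brownian motions appear in \cite{Ham,Dau23}. A different transfer principle between initial conditions is used in \cite{Dau22}, and stationary pairs are used to describe general geodesics in \cite{RV24}. Dunlap and Sorensen \cite{DS} describe a stationary profile seen from a shock as a Brownian motion plus a Bessel process. We do not use that description, but it suggests why a shock should be far from a maximum.

\subsection{Notation}\label{sec: notation}
All Brownian motions have rate two, meaning variance $2|x|$ at $x$, and start from $0$ unless we say otherwise. The constants $C,c>0$ may change from line to line, and in pathwise estimates they may be random. For $s<t<u$ we write
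\[
\cK_{s,t}f(y)=\sup_{x\in\R}\big(f(x)+\cL(x,s;y,t)\big)\,,\qquad
\cK^*_{t,u}g(y)=\sup_{z\in\R}\big(\cL(y,t;z,u)+g(z)\big)
\]
for the forward and backward evolutions. By \eqref{eq: composition}, $\cK_{s,u}=\cK_{t,u}\cK_{s,t}$. We call $y$ a \emph{point of variation} of a pair of functions $(F_1,F_2)$ if $F_2-F_1$ is constant on no neighbourhood of $y$.

\subsection{Organization of the paper}
Section \ref{sec: prelim} states the results that we quote. In Section \ref{sec: stationary} we rule out the unwanted points for stationary pairs, Theorem \ref{thm: stationary}. In Section \ref{sec: general} we construct the tilts, show that they capture all pairs of geodesics, Theorem \ref{thm: realisation}, and deduce Theorems \ref{thm: uniform}, \ref{thm: main} and \ref{thm: crossing}. The two Brownian estimates needed in Section \ref{sec: stationary} are proved in the Appendix.

\section{Preliminaries}\label{sec: prelim}

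We begin with the symmetries and regularity of the directed landscape.

\begin{lemma}[Lemma 10.2 in \cite{DOV}, Proposition 1.23 in \cite{DV}]\label{lemma: symmetries}
The law of $\cL$ is invariant under translations of space and time. Moreover, as random functions on $\R^4_\uparrow$,
\[
\cL(x,s;y,t)\overset d=\cL(-x,s;-y,t)\overset d=\cL(y,-t;x,-s)\,.
\]
\end{lemma}

The next bounds are weaker than the cited ones, in which the corrections are logarithmic.

\begin{lemma}[Proposition 10.5 and Corollary 10.7 in \cite{DOV}]\label{lemma: regularity}
Almost surely, the following holds for every $\beta\in(0,1)$. On each compact subset of $\R^4_\uparrow$, the function $\cL$ is H\"older with exponent $\beta/2$ in the space variables and $\beta/3$ in the time variables. For each $T>0$ there is a random $C<\infty$ such that
\begin{equation}\label{eq: shape}
\Big|\cL(x,s;y,t)+\frac{(x-y)^2}{t-s}\Big|\le C(t-s)^{\beta/3}(1+|x|+|y|)
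\end{equation}
for all $x,y\in\R$ and $-T\le s<t\le T$.
\end{lemma}

Let $f$ be an initial condition. By \eqref{eq: shape}, the supremum defining $\cK_{s,t}f(y)$ is attained, and the maximisers stay bounded as $(y,t)$ ranges over a compact subset of $\R\times(s,\infty)$. On such a set we therefore have
\begin{equation}\label{eq: holder}
|\cK_{s,t}f(y)-\cK_{s,t'}f(y')|\le C\big(|y-y'|^{\beta/2}+|t-t'|^{\beta/3}\big)\,.
\end{equation}
If $|f|$ grows at most linearly, then \eqref{eq: shape} also gives $|\cK_{s,t}f(y)|\le C(1+|y|)$ for all $y$, uniformly over bounded $t>s$.

We use the following consequences of the definitions without comment. A restriction of a geodesic is a geodesic. Replacing a piece of a geodesic by another geodesic with the same endpoints gives a geodesic. A point $m$ at an intermediate time lies on some geodesic from $p$ to $q$ if and only if $\cL(p;m)+\cL(m;q)=\cL(p;q)$. We also need the following deeper facts.

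\begin{theorem}[\cite{DOV,DSV,Dau23}]\label{thm: geodesics}
Almost surely, both of the following hold.
\begin{enumerate}
\item For every $(p;q)\in\R^4_\uparrow$, the number of geodesics from $p$ to $q$ is positive and finite.
\item Let $\pi_n$ be geodesics from $p_n$ to $q_n$, where $(p_n;q_n)\to(x,s;y,t)\in\R^4_\uparrow$. Then there are a geodesic $\pi$ from $(x,s)$ to $(y,t)$ and a subsequence along which, for each $r\in(s,t)$, we have $\pi_n(r)=\pi(r)$ for all large $n$.
\end{enumerate}
\end{theorem}

In (1), existence is \cite[Lemma 13.2]{DOV}, and finiteness is part of the main theorem of \cite{Dau23}. In (2), the graphs converge along a subsequence to the graph of a geodesic by \cite[Lemma 3.1]{DSV}. By \cite[Lemma 3.3 and Proposition 3.5]{Dau23}, the set on which $\pi_n=\pi$ is, apart from endpoints, an interval whose length tends to $t-s$.

\begin{lemma}[Special case of Lemma 6.1 in \cite{DSV}]\label{lemma: fixed uniqueness}
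Fix an initial condition $h_0$ and a point $q\in\R\times(0,\infty)$. Almost surely there is exactly one geodesic from $h_0$ to $q$.
\end{lemma}

Next we describe a two-line marginal of the stationary horizon of Busani \cite{Bus}.

\begin{definition}\label{def: pair}
Let $B_1,B_2$ be independent two-sided Brownian motions with drifts $0$ and $1$. Set
\begin{equation}\label{eq: pair}
Q=B_2-B_1\,,\qquad M(x)=\sup_{z\le x}Q(z)\,,\qquad f_1=B_1\,,\qquad f_2=B_1+M\,.
\end{equation}
A \emph{stationary pair} is either $(f_1,f_2)$ or its mirror image $(f_1(-\,\cdot),f_2(-\,\cdot))$.
\end{definition}

Almost surely $f_1,f_2$ are continuous, and $|f_1|,|f_2|$ grow at most linearly.

\begin{theorem}[Theorem 2.1 in \cite{BSS}]\label{thm: invariance}
Let $(f_1,f_2)$ be a stationary pair independent of $\cL$. For fixed $s<t$ and $y\in\R$,
\[
\big(\cK_{s,t}f_i(y+\cdot)-\cK_{s,t}f_i(y)\big)_{i=1,2}\overset d=\big(f_i-f_i(0)\big)_{i=1,2}\,.
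\]
The same holds with $\cK^*_{s,t}$ in place of $\cK_{s,t}$.
\end{theorem}

The cited theorem treats $y=0$, the forward evolution and the pair \eqref{eq: pair}; see \cite{RV24} for the two-line law in this form. The other cases follow from Lemma \ref{lemma: symmetries} and the stationarity of Brownian increments.

Finally, we need the survival exponents of Brownian motion in Weyl chambers. The statement below is obtained from the long time asymptotics in \cite{Gra} by Brownian scaling.

\begin{theorem}[\cite{Gra}]\label{thm: chambers}
Fix $\delta>0$ and $a_1<\dots<a_k$. For $\rho\in(0,1)$, let $X_1,\dots,X_k$ be independent driftless Brownian motions with $X_i(0)=a_i\rho$. There is a constant $C$, independent of $\rho$, such that
\[
\PP\big(X_1\le\dots\le X_k\text{ on }[0,\delta]\big)\le C\rho^{k(k-1)/2}\,.
\]
If $a_1>0$, then also
\[
\PP\big(0\le X_1\le\dots\le X_k\text{ on }[0,\delta]\big)\le C\rho^{k^2}\,.
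\]
\end{theorem}

\section{Proof of the stationary case}\label{sec: stationary}

The goal of this section is the following theorem.

\begin{theorem}\label{thm: stationary}
Fix $s<u$. Let $(f_1,f_2)$ and $(g_1,g_2)$ be stationary pairs, independent of each other and of $\cL$. Put $H^i_t=\cK_{s,t}f_i$ and $G^i_t=\cK^*_{t,u}g_i$. Almost surely, both of the following hold.
\begin{enumerate}
\item For every $t>s$, no point of variation of $(H^1_t,H^2_t)$ is a peak of both $H^1_t$ and $H^2_t$.
\item For every $t\in(s,u)$, no local maximum of $H^1_t+G^1_t$ is a point of variation of both $(H^1_t,H^2_t)$ and $(G^1_t,G^2_t)$.
\end{enumerate}
\end{theorem}

Throughout this section $\e>0$ is small, and
\[
\rho=\e^{0.99}\,,\qquad w=\e^{1.99}\,.
\]
We first move from an arbitrary point to a nearby point at an earlier time.

\begin{lemma}\label{lemma: grid}
Let $K\subset\R\times(s,\infty)$ be compact. Almost surely, for all sufficiently small $\e$, the following holds whenever $(y,t)\in K$, $|y'-y|\le\e^2$ and $0<t-t'\le2\e^3$.
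\begin{enumerate}
\item $|H^i_t(y+x)-H^i_{t'}(y'+x)|\le\rho$ for $|x|\le1$ and $i=1,2$.
\item If $y$ is a point of variation of $(H^1_t,H^2_t)$, then $H^2_{t'}-H^1_{t'}$ is not constant on $[y'-3w,y'+3w]$.
\end{enumerate}
The time-reversed statements hold for $G^1,G^2$.
\end{lemma}

\begin{proof}
Take $\beta=0.999$. Part (1) follows from \eqref{eq: holder}, since $C\e^\beta\le\rho$ for small $\e$.

For (2), let $|z-y|\le w$ and let $x$ be any maximiser in
\begin{equation}\label{eq: short step}
H^i_t(z)=\max_{x\in\R}\big(H^i_{t'}(x)+\cL(x,t';z,t)\big)\,.
\end{equation}
By \eqref{eq: shape},
\[
\frac{(x-z)^2}{2\e^3}\le|H^i_t(z)-H^i_{t'}(x)|+C\e^\beta(1+|x|+|z|)\,.
\]
The right side is at most $C(1+|x|)$, so $x$ lies in a bounded set that does not depend on $\e$ or $(y,t)$. We may thus apply \eqref{eq: holder}, which bounds the right side by $C(|x-z|^{\beta/2}+\e^\beta)$. If $|x-z|\ge\e^2$, this gives $|x-z|^{2-\beta/2}\le C\e^3$. Since $3/(2-\beta/2)>1.99$, in either case $|x-z|\le w$ for small $\e$.

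Hence, for $|z-y|\le w$ and $i=1,2$, the maximum in \eqref{eq: short step} may be restricted to $[y'-3w,y'+3w]$. If $H^2_{t'}-H^1_{t'}$ were constant on that interval, then $H^2_t-H^1_t$ would be constant on $[y-w,y+w]$. This proves (2). The last assertion follows from Lemma \ref{lemma: symmetries}.
\end{proof}

Next we express variation near the origin in terms of the underlying Brownian motions.

\begin{lemma}\label{lemma: variation}
Let $B_1,B_2,f_1,f_2$ be as in \eqref{eq: pair}. Outside an event of probability at most $C\exp(-c\e^{-0.01})$, if $f_2-f_1$ is not constant on $[-3w,3w]$, then
\[
B_2\le B_1+\rho\quad\text{on }(-\infty,0]\,,\qquad B_2\le f_2-f_2(0)+\rho\quad\text{on }\R\,.
\]
\end{lemma}

\begin{proof}
As $\rho^2/w=\e^{-0.01}$, the reflection principle shows that $\sup_{|z|\le3w}Q(z)\le\rho$ outside an event of the stated probability. If $M=f_2-f_1$ is not constant on $[-3w,3w]$, then $M(3w)>M(-3w)$, and so
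\[
M(0)\le M(3w)=\sup_{|z|\le3w}Q(z)\le\rho\,.
\]
The first claim follows because $Q\le M(0)$ on $(-\infty,0]$. The second follows because $B_2=B_1+Q\le f_2$ and $f_2(0)=M(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: stationary}]
We start with (1). By reflection we may assume that $(f_1,f_2)$ is given by \eqref{eq: pair}. Fix a compact rectangle $K\subset\R\times(s,\infty)$ and $\delta\in(0,1]$. Call $(y,t)\in K$ \emph{bad} if $y$ is a point of variation of $(H^1_t,H^2_t)$ and
\[
H^i_t(y+x)-H^i_t(y)\le\tfrac14\sqrt{|x|}\,,\qquad |x|\le\delta,\ i=1,2\,.
\]
By a countable union over $K$ and $\delta$, it is enough to show that almost surely there are no bad points.

Given a bad point, let $y'$ be the largest element of $\e^2\Z$ with $y'\le y$, and let $t'$ be the largest element of $\e^3\Z$ with $t'<t$. For all small $\e$, Lemma \ref{lemma: grid} shows that the following event $E(y',t')$ occurs: the function $H^2_{t'}-H^1_{t'}$ is not constant on $[y'-3w,y'+3w]$, and
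\[
H^i_{t'}(y'+x)-H^i_{t'}(y')\le2\rho+\tfrac14\sqrt{|x|}\,,\qquad |x|\le\delta,\ i=1,2\,.
\]
For deterministic $(y',t')$, Theorem \ref{thm: invariance} and Lemma \ref{lemma: variation} bound $\PP(E(y',t'))$ by $C\exp(-c\e^{-0.01})$ plus
\[
\PP\Big(B_2\le B_1+\rho\text{ on }[-\delta,0],\quad \max(B_1(x),B_2(x))\le3\rho+\tfrac14\sqrt{|x|}\text{ for }|x|\le\delta\Big)\,.
\]
By Lemma \ref{lemma: brownian}(1), the last probability is at most $C\rho^{165/32}$.

At most $C\e^{-5}$ grid points $(y',t')$ arise from points of $K$. Let $E_\e$ be the union of the corresponding events. Since $0.99\cdot165/32>5.1$, we have $\PP(E_\e)\le C\e^{0.1}$. Outside a null set, the existence of a bad point forces $E_{1/n}$ for all large $n$. By Fatou's lemma this has probability zero, which proves (1).

For (2), let $K\subset\R\times(s,u)$ be a compact rectangle. Now call $(y,t)\in K$ bad if $y$ is a point of variation of both pairs and maximises $H^1_t+G^1_t$ on $[y-\delta,y+\delta]$. Define $y',t'$ as before and put $t''=t'+2\e^3$, so that $t'<t<t''$. For all small $\e$, Lemma \ref{lemma: grid} shows that the following event $E'(y',t')$ occurs: neither $H^2_{t'}-H^1_{t'}$ nor $G^2_{t''}-G^1_{t''}$ is constant on $[y'-3w,y'+3w]$, and
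\[
H^1_{t'}(y'+x)-H^1_{t'}(y')+G^1_{t''}(y'+x)-G^1_{t''}(y')\le4\rho\,,\qquad|x|\le\delta\,.
\]

Fix a deterministic $(y',t')$. The pairs $(H^1_{t'},H^2_{t'})$ and $(G^1_{t''},G^2_{t''})$ use disjoint time intervals of $\cL$, so they are independent. By Theorem \ref{thm: invariance}, their increments from $y'$ have the law of the increments of two independent stationary pairs. Let $(U_1,U_2)$ and $(V_1,V_2)$ be the Brownian motions generating these pairs, reflected in space when the pair is a mirror image. They are independent, with drifts in $\{0,\pm1\}$.

By Lemma \ref{lemma: variation}, up to an error $C\exp(-c\e^{-0.01})$, the probability of $E'(y',t')$ is at most the probability that
\[
U_2-\rho\le U_1\text{ on }S\,,\qquad U_1\le4\rho-V_1\text{ on }[-\delta,\delta]\,,\qquad 4\rho-V_1\le5\rho-V_2\text{ on }S'\,.
\]
Here $S=[-\delta,0]$ if $(f_1,f_2)$ is given by \eqref{eq: pair}, and $S=[0,\delta]$ if it is the mirror image. The interval $S'$ is determined by $(g_1,g_2)$ in the same way. Lemma \ref{lemma: brownian}(2) bounds this probability by $C\rho^{11/2}$. Since $\e^{-5}\rho^{11/2}\to0$, we conclude as in (1).
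\end{proof}

\section{Proof of the general case}\label{sec: general}

We now pass from stationary pairs to arbitrary geodesics by tilting, following \cite[Section 3]{TS26}. Enlarge the probability space by $(B_1,B_2)$ as in Definition \ref{def: pair} and by an independent copy $(B_1',B_2')$, all independent of $\cL$. Our theorems concern $\cL$ alone, so it suffices to prove them on the enlarged space.

Let $J_1,J_2$ be disjoint, nondegenerate compact intervals with rational endpoints, and let $n\in\N$. Suppose first that $J_1$ lies to the left of $J_2$, and let $J_0$ be the closed interval between them. For $i=0,1,2$, let $m_i$ be the midpoint of $J_i$. Let $\varphi_i$ be the continuous tent function that vanishes off $J_i$, equals $1$ at $m_i$ and is linear on each half of $J_i$. Set
\begin{equation}\label{eq: tilt}
B_1^n=B_1+2n\varphi_1+n\varphi_2\,,\qquad B_2^n=B_2+2n\varphi_1+n\varphi_2+2n\varphi_0\,.
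\end{equation}
The \emph{tilted pair} $(f_1^n,f_2^n)$ with parameters $(J_1,J_2,n)$ is obtained by applying \eqref{eq: pair} to $(B_1^n,B_2^n)$. If $J_1$ lies to the right of $J_2$, it is the mirror image of the tilted pair with parameters $(-J_1,-J_2,n)$.

Let $\mathcal F$ be the countable family of all tilted pairs, and let $\mathcal F'$ be the corresponding family built from $(B_1',B_2')$. The main step of this section is that $\mathcal F$ captures every pair of geodesics.

\begin{theorem}\label{thm: realisation}
Almost surely, the following holds. Let $\gamma_1,\gamma_2$ be geodesics that end at $(y,t)$ and do not merge. Then there are a rational $s<t$, a pair $(\tilde f_1,\tilde f_2)\in\mathcal F$ and interior points $v_1$ of $\gamma_1$ and $v_2$ of $\gamma_2$ such that:
\begin{enumerate}
\item for $i=1,2$, the function $\cK_{s,t}\tilde f_i-\cL(v_i;\cdot,t)$ is constant on a neighbourhood of $y$;
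\item $y$ is a point of variation of $(\cK_{s,t}\tilde f_1,\cK_{s,t}\tilde f_2)$.
\end{enumerate}
The time-reversed statement holds, with $\cK^*$ and $\mathcal F'$, for geodesics that start at $(y,t)$.
\end{theorem}

Before proving it, we record two properties of the tilts. The first is that they preserve almost sure statements.

\begin{lemma}\label{lemma: null sets}
Almost surely, both conclusions of Theorem \ref{thm: stationary} hold simultaneously for all rational $s<u$, with $(f_1,f_2)$ replaced by any element of $\mathcal F$ and $(g_1,g_2)$ by any element of $\mathcal F'$.
\end{lemma}

\begin{proof}
The functions added in \eqref{eq: tilt} are Lipschitz and compactly supported. By the Cameron--Martin theorem, the law of $(B_i^n-B_i^n(0))_{i=1,2}$ on the whole line is absolutely continuous with respect to that of $(B_1,B_2)$. The same holds for the primed copy. By independence, it also holds jointly with $\cL$.

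Adding constants to $B_1,B_2$ changes the functions in \eqref{eq: pair} only by constants, and this does not affect either conclusion. So Theorem \ref{thm: stationary} applies to each fixed choice of $s$, $u$ and parameters. There are countably many choices.
\end{proof}

The second property is that tall tents send the two solutions to the two prescribed intervals.

\begin{lemma}\label{lemma: steering}
Almost surely, for all $s<t$, $y\in\R$ and $J_1,J_2$ as above, the following holds for all sufficiently large $n$:
\[
\cK_{s,t}f_i^n(z)=\max_{x\in J_i}\big(f_i^n(x)+\cL(x,s;z,t)\big)\,,\qquad|z-y|\le1,\ i=1,2\,.
\]
\end{lemma}

\begin{proof}
By reflection, assume that $J_1$ lies to the left of $J_2$. Let $f_1,f_2,Q,M$ be the untilted objects in \eqref{eq: pair}. From \eqref{eq: tilt},
\[
f_1^n\le f_1+n\quad\text{off }J_1\,,\qquad f_1^n(m_1)=f_1(m_1)+2n\,.
\]
Next, $f_2^n=B_1^n+M^n$, where $M^n(x)=\sup_{z\le x}(Q(z)+2n\varphi_0(z))$. For $x\le\max J_1$ we have $M^n(x)=M(x)$ and $B_1^n(x)\le B_1(x)+2n$. For $x>\max J_1$ outside $J_2$ we have $M^n(x)\le M(x)+2n$ and $B_1^n(x)=B_1(x)$. Also $M^n(m_2)\ge Q(m_0)+2n$. Therefore
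\[
f_2^n\le f_2+2n\quad\text{off }J_2\,,\qquad f_2^n(m_2)\ge B_1(m_2)+Q(m_0)+3n\,.
\]
It follows that there is a finite $C$, independent of $n$, such that for $|z-y|\le1$ and $i=1,2$,
\[
\sup_{x\notin J_i}\big(f_i^n(x)+\cL(x,s;z,t)\big)\le in+C\,,\qquad f_i^n(m_i)+\cL(m_i,s;z,t)\ge(i+1)n-C\,.
\]
Any $n>2C$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: realisation}]
Write $q=(y,t)$. By Theorem \ref{thm: geodesics}(1), only finitely many other geodesics have the same endpoints as $\gamma_i$. Each of them differs from $\gamma_i$ at some time before $t$; pick one such time for each, for $i=1,2$. Choose a rational $s<t$ later than all these times and later than both starting times.

For every $r\in[s,t)$, the path $\gamma_i|_{[r,t]}$ is then the only geodesic from $(\gamma_i(r),r)$ to $q$. Indeed, another one could be appended to the part of $\gamma_i$ before time $r$, giving a different geodesic that agrees with $\gamma_i$ up to time $s$. Since $\gamma_1$ and $\gamma_2$ do not merge, this uniqueness implies
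\begin{equation}\label{eq: disjoint}
\gamma_1(r)\ne\gamma_2(r)\qquad\text{for all }r\in[s,t)\,.
\end{equation}

Fix $r\in(s,t)$ and put $v_i=(\gamma_i(r),r)$. We claim that for some $\eta\in(0,1)$,
\begin{equation}\label{eq: factorise}
\cL(x,s;z,t)=\cL(x,s;v_i)+\cL(v_i;z,t)\qquad\text{whenever }|x-\gamma_i(s)|\le\eta,\ |z-y|\le\eta\,.
\end{equation}
Otherwise there would be geodesics that avoid $v_i$ and whose endpoints converge to $(\gamma_i(s),s)$ and $q$. This contradicts Theorem \ref{thm: geodesics}(2), because the only possible limit is $\gamma_i|_{[s,t]}$.

By \eqref{eq: disjoint}, we can choose disjoint rational intervals $J_i\subset[\gamma_i(s)-\eta,\gamma_i(s)+\eta]$. Let $(\tilde f_1,\tilde f_2)$ be the tilted pair with parameters $(J_1,J_2,n)$, with $n$ as in Lemma \ref{lemma: steering}. By \eqref{eq: factorise},
\[
\cK_{s,t}\tilde f_i(z)=\max_{x\in J_i}\big(\tilde f_i(x)+\cL(x,s;v_i)\big)+\cL(v_i;z,t)\,,\qquad|z-y|\le\eta\,.
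\]
This proves (1).

Suppose that (2) fails. By (1), the function $\cL(v_2;\cdot,t)-\cL(v_1;\cdot,t)$ is constant near $y$. Assume that $\gamma_1(r)<\gamma_2(r)$, the other case being symmetric. For $q'=(y',t)$ with $y'$ slightly larger than $y$, we then have
\begin{equation}\label{eq: quadrangle}
\cL(v_1;q')+\cL(v_2;q)=\cL(v_1;q)+\cL(v_2;q')\,.
\end{equation}
A geodesic from $v_1$ to $q'$ starts strictly to the left of $\gamma_2$ and ends strictly to its right. So it meets $\gamma_2$ at a point $m$ whose time lies in $(r,t)$. The left side of \eqref{eq: quadrangle} therefore equals
\[
\big(\cL(v_1;m)+\cL(m;q)\big)+\big(\cL(v_2;m)+\cL(m;q')\big)\,.
\]
By \eqref{eq: composition}, the two brackets are at most $\cL(v_1;q)$ and $\cL(v_2;q')$ respectively. By \eqref{eq: quadrangle}, both bounds are equalities. In particular $m$ lies on a geodesic from $v_1$ to $q$, which must be $\gamma_1|_{[r,t]}$. As $m$ also lies on $\gamma_2$, this contradicts \eqref{eq: disjoint} and proves (2).

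The time-reversed statement follows from Lemma \ref{lemma: symmetries}.
\end{proof}

We can now prove the results stated in the introduction. In each proof we work on the intersection of the almost sure events above.

\begin{proof}[Proof of Theorem \ref{thm: uniform}]
Suppose that $\gamma_1$ and $\gamma_2$ do not merge, and take $s,\tilde f_i,v_i$ from Theorem \ref{thm: realisation}. By \eqref{eq: composition},
\[
\cL(p_i;v_i)+\cL(v_i;z,t)\le\cL(p_i;z,t)\qquad\text{for all }z\in\R\,,
\]
with equality at $z=y$ because $v_i$ lies on $\gamma_i$. Hence $y$ is a peak of $\cL(v_i;\cdot,t)$. By Theorem \ref{thm: realisation}, $y$ is then a peak of both $\cK_{s,t}\tilde f_1$ and $\cK_{s,t}\tilde f_2$, and a point of variation of this pair. This contradicts Lemma \ref{lemma: null sets}, applied to Theorem \ref{thm: stationary}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Lemma \ref{lemma: fixed uniqueness}, we may also assume that there is exactly one geodesic from $h_0$ to each rational point of $\R\times(0,\infty)$. Let $y$ be a peak of $h_t$ and write $q=(y,t)$. The supremum in \eqref{eq: fixed point} is attained, so there is at least one geodesic from $h_0$ to $q$.

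If $x$ is any maximiser in \eqref{eq: fixed point}, then $h_0(x)+\cL(x,0;\cdot,t)\le h_t$ with equality at $y$. Thus $y$ is a peak of $\cL(x,0;\cdot,t)$. By Theorem \ref{thm: uniform}, any two geodesics from $h_0$ to $q$ merge.

Let $\gamma,\gamma'$ be geodesics from $h_0$ to $q$. Take rational points $q_n=(y_n,t_n)\to q$, and let $\pi_n$ be the geodesic from $h_0$ to $q_n$. The starting points $x_n=\pi_n(0)$ are bounded, so we may assume that $x_n\to x$. By upper semicontinuity of $h_0$ and continuity of $\cL$ and $h$,
\[
h_0(x)+\cL(x,0;q)\ge\limsup_{n\to\infty}\big(h_0(x_n)+\cL(x_n,0;q_n)\big)=\lim_{n\to\infty}h_{t_n}(y_n)=h_t(y)\,.
\]
So the limit $\pi$ given by Theorem \ref{thm: geodesics}(2) is a geodesic from $h_0$ to $q$. Choose $r\in(0,t)$ such that $\gamma=\gamma'=\pi$ on $[r,t]$. Then choose $n$ such that $t_n>r$ and $\pi_n(r)=\pi(r)$.

The restrictions of $\gamma$, $\gamma'$ and $\pi_n$ to $[0,r]$ are all geodesics from $h_0$ to $(\pi(r),r)$. Replacing $\pi_n|_{[0,r]}$ by either of the first two gives a geodesic from $h_0$ to $q_n$. There is only one such geodesic, so $\gamma=\gamma'$ on $[0,r]$, and hence on $[0,t]$.

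The last assertion follows since every maximiser of $h_t$ is a peak.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: crossing}]
Suppose that both alternatives fail. Apply Theorem \ref{thm: realisation} with $\gamma_1$ the part of $\gamma$ before time $t$ and $\gamma_2=\pi$. Apply its time reversal to the part of $\gamma$ after time $t$ and $\pi'$. We obtain rationals $s<t<u$ and pairs $(\tilde f_1,\tilde f_2)\in\mathcal F$ and $(\tilde g_1,\tilde g_2)\in\mathcal F'$ such that $y$ is a point of variation of both
\[
(\cK_{s,t}\tilde f_1,\cK_{s,t}\tilde f_2)\qquad\text{and}\qquad(\cK^*_{t,u}\tilde g_1,\cK^*_{t,u}\tilde g_2)\,.
\]
Moreover, there are points $v,v'$ on $\gamma$, before and after time $t$, and a constant $a$ such that for $z$ near $y$,
\[
\cK_{s,t}\tilde f_1(z)+\cK^*_{t,u}\tilde g_1(z)=a+\cL(v;z,t)+\cL(z,t;v')\,.
\]
The right side is maximal at $z=y$, because $(y,t)$ lies on a geodesic from $v$ to $v'$. This contradicts Lemma \ref{lemma: null sets}, applied to Theorem \ref{thm: stationary}(2).

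For the last assertion, take $\pi$ and $\pi'$ to be the parts of the second geodesic before and after the common point.
\end{proof}

\section{Appendix}

We prove the Brownian estimates used in Theorem \ref{thm: stationary}.

\begin{lemma}\label{lemma: brownian}
Fix $\delta\in(0,1]$. There is a constant $C_\delta$ such that the following holds for all $\rho\in(0,1)$.
\begin{enumerate}
\item If $B_1,B_2$ are as in Definition \ref{def: pair}, then
\[
\PP\Big(B_2\le B_1+\rho\text{ on }[-\delta,0],\ \max(B_1(x),B_2(x))\le3\rho+\tfrac14\sqrt{|x|}\text{ for }|x|\le\delta\Big)\le C_\delta\rho^{165/32}\,.
\]
\item Let $X_1,\dots,X_4$ be independent two-sided Brownian motions with drifts in $[-1,1]$, taking the values $-\rho,0,4\rho,5\rho$ at the origin. Let each of $S,S'$ be $[-\delta,0]$ or $[0,\delta]$. Then
\[
\PP\big(X_1\le X_2\text{ on }S,\ X_2\le X_3\text{ on }[-\delta,\delta],\ X_3\le X_4\text{ on }S'\big)\le C_\delta\rho^{11/2}\,.
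\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be a vector of independent driftless two-sided Brownian motions on $[-\delta,\delta]$. Let $\chi$ be a deterministic, absolutely continuous vector function with $\chi(0)=0$ and
\[
N=\frac12\int_{-\delta}^\delta|\chi'(x)|^2\,dx<\infty\,.
\]
By the Cameron--Martin theorem, the density of $W+\chi$ with respect to $W$ is $Z=\exp(\xi-N/2)$, where $\xi$ is a centred Gaussian variable of variance $N$. Since $\E Z^{12}=\exp(66N)$, H\"older's inequality gives, for every Borel set $A$,
\begin{equation}\label{eq: shift}
\PP(W+\chi\in A)\le\exp(11N/2)\,\PP(W\in A)^{11/12}\,.
\end{equation}

For (1), put $\psi(x)=\frac14\max(\sqrt{|x|}-\rho,0)$, so that $\frac14\sqrt{|x|}\le\psi(x)+\rho$. On the event in question, $(B_1-\psi,B_2-\psi)$ belongs to the set $A$ of pairs $(\omega_1,\omega_2)$ with
\[
0\le4\rho-\omega_1\le5\rho-\omega_2\ \text{ on }[-\delta,0]\,,\qquad\max(\omega_1,\omega_2)\le4\rho\ \text{ on }[0,\delta]\,.
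\]
The two sides of the origin are independent. Apply the second bound of Theorem \ref{thm: chambers} with $k=2$ on the left, and twice with $k=1$ on the right. This gives $\PP(W\in A)\le C_\delta\rho^4\cdot\rho^2$.

Now $(B_1-\psi,B_2-\psi)$ has the law of $W+\chi$, where $\chi(x)=(-\psi(x),x-\psi(x))$. Since $\psi$ is even,
\[
N=\int_{-\delta}^\delta\psi'(x)^2\,dx+\delta\le2\int_{\rho^2}^1\frac{dx}{64x}+1=\frac1{16}\log\frac1\rho+1\,.
\]
By \eqref{eq: shift}, the probability in (1) is at most $C_\delta\,\rho^{-11/32}\rho^{11/2}=C_\delta\,\rho^{165/32}$.

For (2), suppose first that the drifts vanish. If $S=S'$, four Brownian motions stay ordered on $S$. By Theorem \ref{thm: chambers}, this has probability at most $C_\delta\rho^6$. If $S\ne S'$, then $X_1\le X_2\le X_3$ on one side of the origin and $X_2\le X_3\le X_4$ on the other. These events are independent, so the probability is at most $C_\delta\rho^3\cdot\rho^3$. Restoring the drifts is a shift with $N\le4$, and \eqref{eq: shift} gives the bound $C_\delta\rho^{11/2}$.
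\end{proof}

\end{document}
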